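\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,babel}
\usepackage{algorithm,algpseudocode}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FI}{I_{\mathrm{F}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{The Optimal Gap to the Functional Information in Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every channel, the optimal expected length of a prefix-free code for exact simulation exceeds the excess functional information lower bound by at most $c^*=1.4754\ldots$ bits. This improves the gap of $\log e+1\approx2.44$ bits obtained by Zhao and Li for additive exchangeable noise channels, as well as its later extensions to general channels. The constant $c^*$ is optimal, even among Hamming ball channels over a fixed finite field. The converse rests on the fact that small Gaussian half-spaces cannot cover noticeably more than independent events of the same probabilities. It also determines the minimum conditional entropy of the output up to $o(1)$ bits for Hamming ball channels and $q$-ary symmetric channels of unbounded capacity and vanishing rate, and for the Gaussian channel at every fixed signal-to-noise ratio.
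\end{abstract}

\section{Introduction}

In channel simulation \cite{bennett,harsha}, an encoder that observes $X$ sends a message from which a decoder, using common randomness, produces a sample of $P_{Y|X}$. Let $L^*$ be the optimal expected length of the message, and let $H^*$ be the optimal conditional entropy of the output given the common randomness. Both are at least the excess functional information lower bound $\FI$ \cite{sfrl,redundancy}, now also called the functional information. Zhao and Li \cite{zhaoli} proved that
\begin{equation}\label{eq:old}
L^*\le\FI+\log e+1
\end{equation}
for additive exchangeable noise (AXN) channels. The bound was then proved for general channels \cite{ringtoss,functional}, and sharpened by Li \cite{li}. The sharpened bound on $L^*$ is never below $\FI+1.609$.

In this work, we find the best constant in \eqref{eq:old}. It is
\begin{equation}\label{eq:cstar}
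c^*:=\max_{\ln2\le v\le2\ln2}\big(\log v+4e^{-v}\big)=1.4754\ldots,
\end{equation}
where the maximum is attained at $v\approx0.814$. We prove the following:
\begin{itemize}
\item Every channel, with any input distribution, satisfies $L^*\le\FI+c^*$ (Theorem~\ref{thm:upper}). The scheme is rejection sampling, with codeword lengths chosen adaptively from the common randomness.
\item The constant $c^*$ cannot be reduced, even for AXN channels over a fixed field (Corollary~\ref{cor:opt}). More precisely, for Hamming ball channels of blocklength $n$ and capacity $C$, where $C\to\infty$ and $C=o(n)$, we determine $L^*$ and $H^*$ up to $o(1)$ (Theorem~\ref{thm:ball}). In this regime no code, structured or not, improves on rejection sampling by a constant number of bits.
\item For $n$ uses of the Gaussian channel, and for $q$-ary symmetric channels with $C\to\infty$ and $C=o(n)$,
\[
H^*=I(\bX;\bY)+\tfrac12\log(2\pi eV_n)-\gamma\log e+o(1),
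\]
where $V_n$ is the expected conditional variance of the information density given $\bY$, and $\gamma$ is Euler's constant (Theorem~\ref{thm:memoryless}). The upper bound is due to Li \cite{li}. We prove the matching converse.
\end{itemize}

The second result also applies to lossy source coding. In the same regime, it gives the optimal expected length for a uniform source under an almost-sure Hamming distortion constraint, up to $o(1)$ bits.

\section{Related Works}

\subsection{Channel Simulation}

Harsha et al.\ \cite{harsha} showed that the one-shot cost is within a logarithmic term of $I=I(X;Y)$. The Poisson functional representation (PFR) of Li and El Gamal \cite{sfrl} gives
\begin{equation}\label{eq:sfrl}
L^*\le I+\log(I+1)+5
\end{equation}
on general alphabets. The bound $\FI\le H^*$ was proved in \cite{sfrl} for discrete outputs and in \cite{redundancy} in general.

Zhao and Li \cite{zhaoli} obtained \eqref{eq:old} with the state-dependent rejection-sampled syndrome encoder (RSSE). Hill et al.\ \cite{ringtoss} introduced the ring toss code, which gives $H^*\le\FI+\log e$ when the density ratio is bounded. Flamich et al.\ \cite{functional} removed that assumption. Li \cite{li} proved $H^*\le I_{\mathrm E}+\log e$, where the exponential functional information satisfies $\FI-\gamma\log e\le I_{\mathrm E}\le\FI$, and found the optimal constant term among bounds on $H^*$ that depend only on $I$. These results bound $L^*$ through $L^*\le H^*+1$. Since $1+(1-\gamma)\log e>1.609>c^*$, our bound on $L^*$ is smaller for every channel. Our scheme uses the proposals of the ring toss code, and differs in how the index is encoded.

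For memoryless non-singular channels, the redundancy is $(1/2+o(1))\log n$ \cite{sriramu,redundancy}. An explicit upper bound on the constant term was given in \cite{li}.

\subsection{Codes for the Geometric Distribution}

Golomb codes \cite{golomb} are optimal for geometric distributions \cite{gallager}. As the success probability tends to zero, their redundancy oscillates between about $0.025$ and $0.033$ bits \cite{gallager,szpankowski}. The upper end is $c^*-\log e$. For an AXN channel, the state used in \cite{zhaoli} makes the index geometric, so our upper bound amounts to an estimate for the Golomb code, which \cite{zhaoli} already uses in experiments. The new points are that the same constant suffices for all channels, and that no other scheme does better on the class of AXN channels.

\subsection{Partial Coverings}

For unrestricted channels, the necessity of $c^*$ can also be derived from the majorization argument in \cite[Section V]{li}, where the input is a random subset of a large set. The symmetry of that channel makes all codebooks of a given size equivalent. For an AXN channel we must instead bound the fraction of the space covered by an arbitrary code.

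Hoehner and Kur \cite{hoehner} proved that random spherical caps are asymptotically optimal among antipodal partial coverings. Mulgund \cite{mulgund} proved that the regular simplex maximizes the Gaussian measure of a union of a given number of half-spaces at equal distance from the origin; see \cite{caps} for spherical caps. We need half-spaces at unequal distances, but only an asymptotic bound. We derive it from the normal comparison method of Plackett and Slepian \cite{plackett,slepian}.

\subsection*{Notations}

We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm. Entropy and mutual information are in bits. Let $\rho(t):=-t\log t$ and $t^+:=\max\{t,0\}$, with the convention $0\cdot\infty=0$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. The field size $q$ is fixed, $\beta:=1-1/q$, and $\mathrm{wt}$ is the Hamming weight.

\section{The Channel Simulation Setting}

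Let $P_{X,Y}$ be a distribution on a product of Polish spaces with $I(X;Y)<\infty$. A scheme has a common randomness $B$ independent of $X\sim P_X$, a message $M=f(B,X)$ in a prefix-free codebook $\mathcal C_B\subseteq\{0,1\}^*$, and an output $Y=g(B,M)$ with $(X,Y)\sim P_{X,Y}$. Any local randomness can be included in $B$. Taking infima over all schemes, define
\[
L^*:=\inf\E[|M|],\qquad H^*:=\inf H(Y|B).
\]
The information density, which we measure in nats, is $\iota(x;y):=\ln\frac{dP_{X,Y}}{d(P_X\times P_Y)}(x,y)$. The functional information is
\[
\FI:=\int\!\!\int_0^\infty\rho\big(P_X\{x:e^{\iota(x;y)}\ge u\}\big)\,du\,P_Y(dy).
\]

An AXN channel has the form $\bY=\bX+\bZ$ over $\Fq^n$, where the noise $\bZ$ is exchangeable and independent of $\bX$. We take $\bX$ to be uniform. Adding a common random shift to the input and removing it from the output gives a scheme with the same expected length for every input. Our converse results concern three channels:
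\begin{itemize}
\item \textbf{Hamming ball channel.} The noise is uniform over $\{\mathbf z:\mathrm{wt}(\mathbf z)\le w\}$. If this ball is a fraction $p$ of $\Fq^n$, then $\FI=C=-\log p$.
\item \textbf{$q$-ary symmetric channel.} The noise symbols are i.i.d. Each is $0$ with probability $1-\alpha$, and is otherwise uniform over $\Fq\setminus\{0\}$.
\item \textbf{Gaussian channel.} Here $\bY=\bX+\bZ$ over $\mathbb R^n$, with independent $\bX\sim\mathcal N(0,\mathbf I_n)$ and $\bZ\sim\mathcal N(0,\sigma^2\mathbf I_n)$.
\end{itemize}

\section{Rejection Sampling with Adaptive Codeword Lengths}\label{sec:upper}

For $0<p\le1$, let $j$ be the integer with $v:=2^jp\in[\ln2,2\ln2)$, and define
\begin{equation}\label{eq:Psi}
\Psi(p):=j+4e^{-v}.
\end{equation}
Then $\Psi(p)+\log p=\log v+4e^{-v}\le c^*$.

\begin{defn}
A \emph{proposal measure} is a finite measure $\Pi$ on a space of proposals $\xi$, together with jointly measurable acceptance sets $A_\xi$ in the input space, such that $\Pi\{\xi:x\in A_\xi\}=1$ for every $x$. We write $\Pi_x$ for the restriction of $\Pi$ to $\{\xi:x\in A_\xi\}$.
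\end{defn}

Let the common randomness $\xi_1,\xi_2,\ldots$ be i.i.d.\ with distribution proportional to $\Pi$, and let $K$ be the first $i$ with $X\in A_{\xi_i}$. Then $K$ is almost surely finite, and $\xi_K\sim\Pi_x$ given $X=x$. We first bound the cost of sending $K$.

\begin{prop}\label{prop:lengths}
There are lengths $\ell_i\in\{1,2,\ldots\}\cup\{\infty\}$, each a function of $\xi_1,\ldots,\xi_i$, such that $\sum_i2^{-\ell_i}\le1$ and
\[
\E[\ell_K]\le\int P_X(A_\xi)\,\Psi(P_X(A_\xi))\,\Pi(d\xi)\le\int\rho(P_X(A_\xi))\,\Pi(d\xi)+c^*.
\]
\end{prop}

The difficulty is that Kraft's inequality must hold for every realization of the proposals. We first solve a relaxed problem in which proposals arrive as a continuous flow. We then use its value as a potential function.

\subsection{The Relaxed Problem}

A \emph{state} is a pair $(\nu,r)$, where $\nu$ is an input distribution and $r\in(0,1]$ is the unused part of the Kraft sum. Write $p_\xi:=\nu(A_\xi)$, so that $\int p_\xi\,\Pi(d\xi)=1$. A \emph{schedule} is a measurable function $\ell(\xi,t)\in\mathbb Z\cup\{\infty\}$ of a proposal $\xi$ and a time $t\ge0$. Its Kraft sum and its cost are, respectively,
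\[
\int\!\!\int_0^\infty2^{-\ell(\xi,t)}\,dt\,\Pi(d\xi),\qquad
\int\!\!\int_0^\infty p_\xi e^{-t}\ell(\xi,t)\,dt\,\Pi(d\xi).
\]
Let $F(\nu,r)$ be the infimum of the cost over schedules with Kraft sum at most $r$. The cost of such a schedule is well defined, since $-\ell\le2^{-\ell}$.

For $u>0$, write $u=2^{k(u)}s(u)$ with $k(u)\in\mathbb Z$ and $s(u)\in(1,2]$, and let
\begin{equation}\label{eq:h}
h(u):=k(u)+s(u)=\min_{k\in\mathbb Z}\big(k+u2^{-k}\big).
\end{equation}
An integer $k$ attains this minimum if and only if $u2^{-k}\in[1,2]$. The function $t\mapsto k(ue^t)$ increases by one at each of the times $\ln(2/s(u))+i\ln2$, $i\ge0$. Hence
\begin{equation}\label{eq:integrals}
\int_0^\infty e^{-t}k(ue^t)\,dt=h(u),\qquad
\int_0^\infty2^{-k(ue^t)}\,dt=2^{-k(u)}\ln\frac4{s(u)}.
\end{equation}

We use two schedules, both set to $\infty$ where $p_\xi=0$. The first is $k(u_\xi e^t)$, where $u_\xi:=2^j\cdot4e^{-v}$ and $(j,v)$ corresponds to $p_\xi$ as in \eqref{eq:Psi}. The two integrals in \eqref{eq:integrals} then equal $\Psi(p_\xi)$ and $p_\xi$. The Kraft sum is $1$, so
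\begin{equation}\label{eq:initial}
F(\nu,1)\le\int p_\xi\Psi(p_\xi)\,\Pi(d\xi).
\end{equation}

The second is $\ell_\lambda(\xi,t):=k(\lambda e^t/p_\xi)$ for $\lambda>0$. By \eqref{eq:integrals}, its Kraft sum is
\[
\frac1\lambda\int p_\xi\,s(\lambda/p_\xi)\ln\frac4{s(\lambda/p_\xi)}\,\Pi(d\xi).
\]
The function $u\mapsto s(u)\ln(4/s(u))$ is continuous, with values in $[2\ln2,4/e]$. So there is a smallest $\lambda=\lambda(\nu,r)$ for which the Kraft sum equals $r$, and it satisfies
\begin{equation}\label{eq:lambda}
\lambda r\ge2\ln2.
\end{equation}
By \eqref{eq:h}, $\ell_\lambda$ minimizes $p_\xi e^{-t}\ell+\lambda2^{-\ell}$ at every $(\xi,t)$. It is therefore an optimal schedule, and
\begin{equation}\label{eq:F}
F(\nu,r)=\int p_\xi\,h(\lambda/p_\xi)\,\Pi(d\xi).
\end{equation}
This value is nonnegative because $\lambda/p_\xi>1$. It is finite because $\Pi$ is finite and $h(u)\le\log u+1$.

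\subsection{The Scheme}

Algorithm~\ref{alg:lengths} assigns the lengths. It does not use the input, so both terminals can run it.

\begin{algorithm}[ht]
\textbf{Input:} input distribution $P_X$, proposal measure $\Pi$, proposals $\xi_1,\xi_2,\ldots$

\textbf{Output:} lengths $\ell_1,\ell_2,\ldots$ (a length that is never assigned is $\infty$)
\begin{algorithmic}[1]
\State $\nu\gets P_X$, $r\gets1$
\For{$i=1,2,\ldots$}
\State $p\gets\nu(A_{\xi_i})$
\If{$p>0$}
\State $\ell_i\gets k\big(\lambda(\nu,r)/\min\{p,1/2\}\big)$
\State \textbf{if} $p=1$ \textbf{then} stop
\State $r\gets r-2^{-\ell_i}$, \ $\nu\gets\nu(\,\cdot\,|A_{\xi_i}^{\mathrm c})$
\EndIf
\EndFor
\end{algorithmic}
\caption{Adaptive codeword lengths}\label{alg:lengths}
\end{algorithm}

Each assigned length $\ell$ satisfies
\begin{equation}\label{eq:z}
\min\{p,1/2\}<\lambda2^{-\ell}\le\min\{2p,1\}.
\end{equation}
By \eqref{eq:lambda}, $2^{-\ell}<r$. Thus $r$ stays positive, $\ell\ge1$, and Kraft's inequality holds. The next lemma says that, on average, one iteration costs no more than the relaxed problem predicts. Its proof is in Appendix~\ref{app:step}.

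\begin{lem}\label{lem:step}
Run one iteration from a state $(\nu,r)$ with a random proposal. Let $p$, $\ell$ and $(\nu',r')$ be the resulting acceptance probability, length and state. Then
\[
\E\big[p\ell+(1-p)F(\nu',r')\big]\le F(\nu,r),
\]
where the second term is taken to be $0$ if $p=1$.
\end{lem}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:lengths}]
Let $(\nu_i,r_i)$ be the state after $i$ iterations. Given $\xi_1,\ldots,\xi_i$ and $K>i$, the input has distribution $\nu_i$ and is independent of $\xi_{i+1}$. By Lemma~\ref{lem:step},
\[
\E\big[\ell_K\mathbbm1\{K\le i\}+F(\nu_i,r_i)\mathbbm1\{K>i\}\big]
\]
is nonincreasing in $i$. Since $F\ge0$, monotone convergence gives $\E[\ell_K]\le F(P_X,1)$. Now apply \eqref{eq:initial}.
\end{IEEEproof}

\begin{thm}\label{thm:upper}
Every $P_{X,Y}$ satisfies $L^*\le\FI+c^*$.
\end{thm}

\begin{IEEEproof}
After a change on a null set, $\int e^{\iota(x;y)}P_Y(dy)=1$ for all $x$. For $b\ge1$, let
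\[
e_b(x):=\int(e^{\iota(x;y)}-b)^+P_Y(dy),\qquad\epsilon_b:=\E[e_b(X)].
\]
Then $\epsilon_b\to0$ as $b\to\infty$. We use two kinds of proposals. Ordinary proposals $(y,u)$ have measure $P_Y(dy)\,du$ for $0<u\le b$, and acceptance set $\{x:e^{\iota(x;y)}\ge u\}$. Escape proposals $u$ have measure $du$ for $0<u\le1$, and acceptance set $\{x:e_b(x)\ge u\}$. Together they form a proposal measure. By Proposition~\ref{prop:lengths} and the concavity of $\rho$, the index $K$ has a prefix-free code of expected length at most $\FI+\rho(\epsilon_b)+c^*$.

If $\xi_K=(y,u)$ is ordinary, the decoder outputs $y$. This produces the part $\min\{e^\iota,b\}\,d(P_X\times P_Y)$ of $P_{X,Y}$. Otherwise, which happens with probability $\epsilon_b$, the encoder appends a message that simulates
\[
dP':=\epsilon_b^{-1}(e^\iota-b)^+\,d(P_X\times P_Y)
\]
using \eqref{eq:sfrl} and independent common randomness. Given an escape, $X$ has distribution $P'_X$, so the combined scheme is exact. The mutual information $I'$ of $P'$ is at most $D_{\mathrm{KL}}(P'\|P_X\times P_Y)$. Hence
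\[
\epsilon_bI'\le\E\big[\iota(X;Y)\mathbbm1\{\iota(X;Y)>\ln b\}\big]\log e+\rho(\epsilon_b)\to0.
\]
The appended message adds at most $\epsilon_b(3I'+5)$ to the expected length. Let $b\to\infty$.
\end{IEEEproof}

When $\iota$ is bounded above, as it is for finite alphabets, no escape proposals are needed and a single scheme attains the bound.

\section{Optimality for Hamming Ball Channels}\label{sec:ball}

In this section the radius is $w=\beta(1-\delta)n$, where $\delta=\delta_n$ satisfies
\begin{equation}\label{eq:regime}
\delta\to0,\qquad\delta\sqrt n\to\infty.
\end{equation}
This is the regime $C\to\infty$, $C=o(n)$. Recall that a ball is a fraction $p=2^{-C}$ of the space. On average, $N$ random balls cover a fraction $1-(1-p)^N\approx1-e^{-Np}$. We show that no choice of centers does noticeably better.

\begin{prop}\label{prop:cover}
Under \eqref{eq:regime}, there is a sequence $\epsilon_n\to0$ such that, for every $N$, any $N$ Hamming balls of radius $w$ cover at most a fraction $1-e^{-Np}+\epsilon_n$ of $\Fq^n$.
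\end{prop}

The proof uses two lemmas, which we need again in Section~\ref{sec:memoryless}. The first is proved in Appendix~\ref{app:gauss}.

\begin{lem}[Poisson lower bound]\label{lem:gauss}
Let $G_1,\ldots,G_N$ be jointly Gaussian standard normal variables with arbitrary correlations. Let $t_1,\ldots,t_N\ge t\ge2$ and $\Lambda:=\sum_i\bar\Phi(t_i)$. Then
\[
\PP(G_i<t_i\text{ for all }i)\ge e^{-\Lambda}-2\Lambda^2/t-\Lambda e^{-t/4}.
\]
\end{lem}

By an \emph{$m$-ball} we mean either a Hamming ball in $\Fq^m$, with the uniform distribution, or a Euclidean ball in $\mathbb R^m$, with the standard Gaussian distribution. The empty set is allowed.

\begin{lem}\label{lem:local}
For every $\epsilon\in(0,1)$ there is $\eta>0$ with the following property. Let $\eta'>0$, and let $m$ be sufficiently large in terms of $\epsilon,\eta',q$. Let $X''$ have one of the two distributions above, and let $X'$ be independent of $X''$. Let $(A_y)_y$ be countably many events which, for each value of $X'$, are $m$-balls in the variable $X''$. Then, with $\Lambda:=\sum_y\PP(A_y)$,
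\[
\PP\big(\text{for some }y,\ A_y\text{ occurs and }\PP(A_y|X')\in[\eta',\eta]\big)\le1-e^{-\Lambda}+\epsilon.
\]
\end{lem}

\begin{IEEEproof}
Choose $t\ge2$ so that the error terms in Lemma~\ref{lem:gauss} sum to at most $\epsilon/2$ whenever $\Lambda\le\ln(1/\epsilon)$, and let $\eta:=\bar\Phi(t)$. It suffices to treat the case where $X'$ is constant and all the balls have probabilities in $[\eta',\eta]$. The general case follows by conditioning on $X'$, discarding the other balls, and using that $1-e^{-\Lambda}$ is increasing and concave.

Suppose there are counterexamples with $m\to\infty$. Each has $\Lambda<\ln(1/\epsilon)$, and hence at most $\ln(1/\epsilon)/\eta'$ balls. Pass to a subsequence with a fixed number $N$ of balls. Let $D_i$ be the Hamming distance, or the squared Euclidean distance, from $X''$ to the $i$-th center, standardized to have mean $0$ and variance $1$.

Along a further subsequence, $(D_1,\ldots,D_N)$ converges in distribution to a Gaussian vector with standard normal entries. In the Hamming case this is the multivariate central limit theorem for independent bounded summands, along a subsequence where the correlation matrix converges. In the Euclidean case, rotate the centers into the first $N$ coordinates. Each $D_i$ is then a linear combination, with a unit coefficient vector, of $(\|X''\|^2-m)/\sqrt{2m}$ and $X''_1,\ldots,X''_N$. These variables converge jointly to independent standard normal variables, and we may assume that the coefficients converge.

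The balls are events $\{-D_i\ge t_i\}$ with probabilities in $[\eta',\eta]$. We may therefore assume that each $t_i$ converges to a finite limit, which is at least $t$. The limiting half-spaces have $\Lambda\le\ln(1/\epsilon)$ and cover a probability of at least $1-e^{-\Lambda}+\epsilon$. This contradicts Lemma~\ref{lem:gauss}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:cover}]
Fix $\epsilon\in(0,1)$ and take $\eta$ from Lemma~\ref{lem:local}. We may assume $Np\le\ln(1/\epsilon)$, since otherwise $1-e^{-Np}+\epsilon>1$. For a constant $\kappa\ge1$, let $m:=\lceil\kappa^2/\delta^2\rceil$. By \eqref{eq:regime}, $m\to\infty$, $m/n\to0$ and $\delta\sqrt m\to\kappa$. Consider radii $w_1$ with
\begin{equation}\label{eq:window}
|w_1-\beta(1-\delta)m|\le2\sqrt m/\epsilon.
\end{equation}
For these radii, $(\beta m-w_1)/\sqrt m$ is within $2/\epsilon+o(1)$ of $\beta\kappa$. By the central limit theorem, for every sufficiently large $\kappa$ there is $\eta'>0$ such that, for large $n$, all balls in $\Fq^m$ with a radius satisfying \eqref{eq:window} have probability in $[\eta',\eta]$. Fix such $\kappa$ and $\eta'$.

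Let $X''$ consist of the first $m$ entries of $\bX$, and $X'$ of the others. For a center $\by$, let $A_\by:=\{\mathrm{wt}(\bX-\by)\le w\}$. Let $W$ be the weight of $\bX-\by$, and $W_1$ the weight of its first $m$ entries. Given $X'$, the event $A_\by$ is an $m$-ball of radius $w_1=W_1+w-W$.

Now condition on $A_\by$. For $1\le i\le w$,
\[
\frac{\PP(W=i-1\,|\,A_\by)}{\PP(W=i\,|\,A_\by)}=\frac i{(n-i+1)(q-1)}\le1-\delta,
\]
so $\E[w-W\,|\,A_\by]\le1/\delta\le\sqrt m$. Given $W$, the variable $W_1$ is hypergeometric with mean $mW/n$ and variance at most $m$. Since
\[
w_1-\beta(1-\delta)m=(W_1-mW/n)+(1-m/n)(w-W),
\]
Markov's inequality shows that \eqref{eq:window} fails with conditional probability at most $\epsilon$. Lemma~\ref{lem:local} and a union bound give, for large $n$,
\[
\PP\Big(\bigcup_\by A_\by\Big)\le1-e^{-Np}+\epsilon+\epsilon Np\le1-e^{-Np}+\epsilon+\epsilon\ln(1/\epsilon).
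\]
The required size of $n$ does not depend on $N$ or on the centers, and $\epsilon$ is arbitrary.
\end{IEEEproof}

\begin{thm}\label{thm:ball}
For Hamming ball channels satisfying \eqref{eq:regime},
\[
L^*=\Psi(2^{-C})+o(1),\qquad H^*=C+\log e+o(1).
\]
The same formulas hold if exact simulation is replaced by the distortion constraint $\mathrm{wt}(\bY-\bX)\le w$.
\end{thm}

\begin{IEEEproof}
For the upper bounds, let the proposals be uniformly random balls of radius $w$. Proposition~\ref{prop:lengths} gives $L^*\le\Psi(p)$. The index $K$ is geometric with parameter $p$, so $H^*\le H(K)\le C+\log e$.

For the lower bounds we use only the distortion constraint. Condition on $B$, which leaves $\bX$ uniform. For $L^*$, let $\ell:=|M|$ and let $N(u)$ be the number of codewords of length at most $u$. For $H^*$, give each output $\by$ the length $-\log\PP(\bY=\by|B)$, and define $\ell$ and $N(u)$ from these lengths. Kraft's inequality holds in both cases. If $\ell\le u$, then $\bX$ lies in one of $N(u)$ fixed balls. Hence
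\[
\PP(\ell>u)\ge\max\big\{0,\ 1-pN(u),\ e^{-pN(u)}-\epsilon_n\big\}.
\]
Fix $\lambda>0$, and let $x(u):=(\ln(p2^u/\lambda))^+$ and $a(u):=e^{-x(u)}(1+x(u))$. We have $e^{-z}\ge e^{-x}(1+x-z)$ for all real $x,z$, and $pe^{-x(u)}\le\lambda2^{-u}$. Therefore
\begin{equation}\label{eq:tangent}
\PP(\ell>u)\ge a(u)-\lambda2^{-u}N(u)-\min\{\epsilon_n,a(u)\}\mathbbm1\{x(u)>0\}.
\end{equation}
Once $x(u)$ is positive, it grows with slope $\ln2$. So the last term contributes $o(1)$ when it is integrated over $u$ or summed over integers $u$, uniformly in $p$ and $\lambda$.

For $H^*$, take $\lambda=1$ and integrate \eqref{eq:tangent} over $u\ge0$. We have $\int_0^\infty a(u)\,du=C+2\log e$, and Kraft's inequality gives $\int_0^\infty2^{-u}N(u)\,du\le\log e$. Thus $\E[\ell]\ge C+\log e-o(1)$.

For $L^*$, take $\lambda=2ve^{-v}$ with $(j,v)$ as in \eqref{eq:Psi}, and sum over integers $u\ge0$. Here $x(u)=0$ for $u<j$, and $x(j+i)=v+(i-1)\ln2$ for $i\ge0$. It follows that $\sum_ua(u)=j+4e^{-v}(1+v)$. Kraft's inequality gives $\sum_u2^{-u}N(u)\le2$. Thus $\E[\ell]\ge j+4e^{-v}-o(1)$. Finally, average over $B$.
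\end{IEEEproof}

\begin{cor}\label{cor:opt}
We have
\[
\sup\,(L^*-\FI)=c^*,\qquad\sup\,(H^*-\FI)=\log e,
\]
whether the suprema are taken over all $P_{X,Y}$, over AXN channels over a fixed field $\Fq$, or over Hamming ball channels over $\Fq$.
\end{cor}

\begin{IEEEproof}
The upper bounds are Theorem~\ref{thm:upper} and the bound $H^*\le\FI+\log e$ of \cite{ringtoss,functional,li}. Let $v^*$ attain the maximum in \eqref{eq:cstar}. For each fixed $j\ge1$, the central limit theorem gives radii with $2^jp\to v^*$ as $n\to\infty$. If $j$ grows slowly enough with $n$, then \eqref{eq:regime} holds and still $2^jp\to v^*$. Theorem~\ref{thm:ball} gives $L^*-C\to c^*$ and $H^*-C\to\log e$.
\end{IEEEproof}

In particular, consider the RSSE of \cite{zhaoli} for a Hamming ball channel, with an inner code that corrects $w$ errors. Its description has entropy at most $C+\log e$. Under \eqref{eq:regime}, this is optimal among all schemes up to $o(1)$.

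\section{The Constant Term for Memoryless Channels}\label{sec:memoryless}

Let $V_n:=\E[\mathrm{Var}(\iota(\bX;\bY)\,|\,\bY)]$. Li \cite[Sections II and IV]{li} proved that, for every memoryless channel with i.i.d.\ input and every $n$,
\begin{align}
H^*&\le I(\bX;\bY)+\tfrac12\log\big(2\pi e(V_n+\pi^2/6)\big)-\gamma\log e,\label{eq:li}\\
\FI&\le I(\bX;\bY)+\tfrac12\log\big(2\pi e(V_n+1)\big)-\log e,\label{eq:liF}
\end{align}
where the PFR achieves \eqref{eq:li}. We show that \eqref{eq:li} has the correct constant term in two cases.

\begin{thm}\label{thm:memoryless}
Consider either the $q$-ary symmetric channel with $\alpha=\beta(1-\delta)$ and $\delta$ satisfying \eqref{eq:regime}, or the Gaussian channel with a fixed $\sigma>0$. Then
\[
H^*=I(\bX;\bY)+\tfrac12\log(2\pi eV_n)-\gamma\log e+o(1),
\]
where, respectively,
\[
V_n=n\alpha(1-\alpha)\Big(\ln\frac{1+(q-1)\delta}{1-\delta}\Big)^2
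\qquad\text{and}\qquad
V_n=\frac{n(1+2\sigma^2)}{2(1+\sigma^2)^2}.
\]
\end{thm}

Thus the PFR is optimal up to $o(1)$ for these channels. By \eqref{eq:liF}, the lower bound $\FI$ falls short of the optimum by at least $(1-\gamma)\log e-o(1)\approx0.61$ bits.

The proof is in Appendix~\ref{app:memoryless}. The idea is to write $H(\bY|B)$ in terms of the mean of a score $S$. The event $S>s$ essentially forces $\bX$ into a union of balls of total probability $e^{-s}$. By Lemma~\ref{lem:local}, $S$ is then asymptotically dominated by a Gumbel variable, whose mean is $\gamma$.

\begin{rem}
Theorem~\ref{thm:upper} and Corollary~\ref{cor:opt} settle the constant in \eqref{eq:old}. We do not know whether Theorems~\ref{thm:ball} and~\ref{thm:memoryless} remain true for a fixed $\delta\in(0,1)$, for example for a fixed binary symmetric channel. Our proof needs $m\to\infty$ while $\delta\sqrt m$ stays bounded. Also, our results concern communication only. Algorithm~\ref{alg:lengths} is not computationally efficient.
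\end{rem}

\appendices

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

We begin with an elementary estimate for the function $t\mapsto s(ue^t)$, which has period $\ln2$.

\begin{lem}\label{lem:saw}
Let $0<\Delta\le2\ln2$ and $\mu:=\min\{e^\Delta-1,e^\Delta/2\}$. Let $\bar s(t)$ be an average of the functions $s(ue^t)$ over any distribution of $u$. Then
\begin{gather}
\mu\le\int_0^\Delta\bar s(t)\,dt\le\Big\lceil\frac\Delta{\ln2}\Big\rceil,\label{eq:saw1}\\
\int_0^\Delta\bar s(t)\,dt\le\Big(1+\frac\mu2\Big)\int_0^\Delta e^{-t}\bar s(t)\,dt.\label{eq:saw2}
\end{gather}
\end{lem}

\begin{IEEEproof}
By linearity we may take $\bar s(t)=s(ue^t)$. This is a translate of the periodic extension of $e^t$ from $(0,\ln2]$. Its integral over a period is $1$, and its integral over an interval of length $d\le\ln2$ is at least $e^d-1$. This gives \eqref{eq:saw1}.

Suppose $\Delta\le\ln2$. The function $e^{-t}\bar s(t)=u2^{-k(ue^t)}$ is nonincreasing and $e^t$ is increasing. By Chebyshev's integral inequality, the ratio of the two integrals in \eqref{eq:saw2} is at most
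\[
(e^\Delta-1)/\Delta\le(1+e^\Delta)/2=1+\mu/2.
\]

Now suppose $\Delta=\ln2+d$ with $0<d\le\ln2$, so that $\mu=e^d$. For some $\tau\in[0,\ln2]$, the function $e^{-t}\bar s(t)$ is proportional on $[0,\Delta]$ to the step function $\chi_\tau$ that equals $2$ up to time $\tau$, then $1$ up to time $\tau+\ln2$, and then $1/2$. With $\phi(t):=e^t-1-\mu/2$, we must show that
\[
J(\tau):=\int_0^\Delta\chi_\tau(t)\phi(t)\,dt\le0.
\]
We have $J'(\tau)=\phi(\tau)+\frac12\phi(\tau+\ln2)\mathbbm1\{\tau<d\}$ for $\tau\ne d$. So $J$ is convex on $[0,d]$ and on $[d,\ln2]$. Since $J(\ln2)=2J(0)$, it suffices to check $\tau=0$ and $\tau=d$. Direct integration gives
\[
\frac{J(0)}{1+\mu/2}=\frac{2\mu}{2+\mu}-\ln2-\frac12\ln\mu,\qquad
\frac{J(d)}{1+\mu/2}=\frac{6\mu-4}{2+\mu}-\ln2-2\ln\mu.
\]
Both expressions equal $2/3-\ln2<0$ at $\mu=1$. Their derivatives in $\mu$ are positive multiples of $4/(2+\mu)^2-1/(2\mu)$, which is nonpositive because $(2+\mu)^2\ge8\mu$.
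\end{IEEEproof}

We now prove Lemma~\ref{lem:step}. Fix the state $(\nu,r)$ and let $\lambda=\lambda(\nu,r)$. For $\nu$-almost every $x$, we have $p_\xi>0$ for $\Pi_x$-almost every $\xi$. So we can define
\[
c(x):=\int h(\lambda/p_\xi)\,\Pi_x(d\xi),\qquad
s_x(t):=\int s(\lambda e^t/p_\xi)\,\Pi_x(d\xi),\qquad
\bar s(t):=\int s_x(t)\,\nu(dx).
\]
By \eqref{eq:F}, $\int c\,d\nu=F(\nu,r)$. We claim that every proposal, with acceptance set $A$ and $p=\nu(A)$, satisfies
\begin{equation}\label{eq:pointwise}
p\ell+(1-p)F(\nu',r')\le F(\nu,r)+p\,h(\lambda/p)-\int_Ac\,d\nu.
\end{equation}
Each of the last two terms has integral $F(\nu,r)$ with respect to $\Pi$: the first by \eqref{eq:F}, and the second because $\Pi_x$ has mass $1$. They cancel on average, so the lemma follows from the claim.

The claim is trivial if $p=0$. Let $p>0$ and $z:=\lambda2^{-\ell}$. We pay for the new codeword by deleting an initial time interval from the schedule $\ell_\lambda$. Note that
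\[
e^{-t}\bar s(t)=\lambda\int2^{-\ell_\lambda(\xi,t)}\,\Pi(d\xi).
\]
This function has integral $\lambda r$ over $[0,\infty)$, and it halves when $t$ increases by $\ln2$. By \eqref{eq:lambda}, its integral over $[0,\ln2]$ is at least $\ln2$, and its integral over $[0,2\ln2]$ is at least $\frac32\ln2>1\ge z$. Hence there is $\Delta\in(0,2\ln2)$ with
\begin{equation}\label{eq:Delta}
\int_0^\Delta e^{-t}\bar s(t)\,dt=z,
\end{equation}
and $\Delta>\ln2$ implies $z>\ln2$.

The schedule $\ell_\lambda(\xi,t+\Delta)$ has Kraft sum $r-z/\lambda=r'$. The function $t\mapsto h(ue^t)$ is continuous, with piecewise derivative $s(ue^t)$. Evaluating the cost of this schedule under $\nu'$ by \eqref{eq:integrals}, we obtain
\[
(1-p)F(\nu',r')\le\int_{A^{\mathrm c}}\int h(\lambda e^\Delta/p_\xi)\,\Pi_x(d\xi)\,\nu(dx)
=F(\nu,r)-\int_Ac\,d\nu+D,
\]
where
\[
D:=\int_{A^{\mathrm c}}\int_0^\Delta s_x(t)\,dt\,\nu(dx).
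\]
It remains to show that $D\le p\,(h(\lambda/p)-\ell)$. By \eqref{eq:z}, there are two cases.

\emph{Case 1: $p\le z\le2p$.} The integer $\ell$ attains the minimum in \eqref{eq:h} for $u=\lambda/p$, so $p(h(\lambda/p)-\ell)=z$. Apply \eqref{eq:saw2} to $\bar s$ and the lower bound in \eqref{eq:saw1} to each $s_x$. With \eqref{eq:Delta}, this gives
\[
D=\int_0^\Delta\bar s(t)\,dt-\int_A\int_0^\Delta s_x(t)\,dt\,\nu(dx)\le z\Big(1+\frac\mu2\Big)-p\mu\le z.
\]

\emph{Case 2: $1/2<z<p$.} Now $\ell-1$ attains the minimum, so $p(h(\lambda/p)-\ell)=2z-p$. We use the upper bound in \eqref{eq:saw1}. If $\Delta\le\ln2$, then $D\le1-p<2z-p$. If $\Delta>\ln2$, then $p>z>\ln2>2/3$, so $D\le2(1-p)<2z-p$.

This proves \eqref{eq:pointwise}.

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

Let $r_{ij}:=\E[G_iG_j]$, and let $G'_1,\ldots,G'_N$ be i.i.d.\ standard normal variables independent of $(G_i)_i$. Define
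\[
\psi(\theta):=\PP\big(\sqrt{1-\theta}\,G_i+\sqrt\theta\,G'_i<t_i\text{ for all }i\big),\qquad0\le\theta\le1/2.
\]
This function is continuous. We show that it cannot increase quickly, and that a small $\theta$ already brings it close to or above $e^{-\Lambda}$.

Let $\varphi_r$ be the standard bivariate normal density with correlation $r$. For $\theta>0$, the Gaussian vector in the definition of $\psi$ is nondegenerate, with correlations $(1-\theta)r_{ij}$. Plackett's formula \cite{plackett} gives
\[
\psi'(\theta)=-\sum_{i<j}r_{ij}\,\varphi_{(1-\theta)r_{ij}}(t_i,t_j)\,\pi_{ij}.
\]
Here $\pi_{ij}\in[0,1]$ is the conditional probability that the other entries are below their thresholds, given that entries $i$ and $j$ equal theirs. Only negative correlations contribute positive terms. For $0\le a<1$ and $x:=a^2/(1-a^2)$, the formula for the density and $t_i,t_j\ge1$ give
\[
\varphi_{-a}(t_i,t_j)\le\varphi(t_i)\varphi(t_j)e^{-at_it_j}\sqrt{1+x}\,e^{-x}\le\varphi(t_i)\varphi(t_j)e^{-at_it_j}.
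\]
Let $p_i:=\bar\Phi(t_i)$. Mills' inequality gives $\varphi(t_i)\le(t_i+1/t_i)p_i\le2t_ip_i$. Using $ye^{-y/2}\le2/e$, we get
\begin{equation}\label{eq:derivative}
\psi'(\theta)\le\sum_{i<j}4p_ip_j\,|r_{ij}|t_it_j\,e^{-|r_{ij}|t_it_j/2}\le\frac8e\sum_{i<j}p_ip_j\le2\Lambda^2.
\end{equation}

Next, let $P_i$ be the conditional probability, given $(G_j)_j$, that the $i$-th entry is at least $t_i$. Then $\E[P_i]=p_i$. Since $0\le e^{-y}-(1-y)\le y^2$ on $[0,1]$, Jensen's inequality gives
\[
\psi(\theta)=\E\Big[\prod_i(1-P_i)\Big]\ge\E\big[e^{-\sum_iP_i}\big]-\sum_i\E[P_i^2]\ge e^{-\Lambda}-\sum_i\E[P_i^2].
\]
The quantity $\E[P_i^2]$ is the probability that two standard normal variables with correlation $1-\theta$ both exceed $t_i$. Their average has variance $1-\theta/2$, and $e^{y^2/2}\bar\Phi(y)$ is decreasing in $y$. Hence
\[
\E[P_i^2]\le\bar\Phi\big(t_i/\sqrt{1-\theta/2}\big)\le p_i\,e^{-\theta t^2/4}.
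\]
Together with \eqref{eq:derivative}, this yields $\psi(0)\ge e^{-\Lambda}-2\Lambda^2\theta-\Lambda e^{-\theta t^2/4}$. Take $\theta=1/t$.

\section{Proof of Theorem~\ref{thm:memoryless}}\label{app:memoryless}

Write $V=V_n$. In both cases $V\to\infty$, so \eqref{eq:li} gives the upper bound. For the lower bound, let
\[
\mu_\by:=\E[\iota(\bX;\bY)\,|\,\bY=\by],\qquad T:=(\iota(\bX;\bY)-\mu_\bY)/\sqrt V.
\]
We use three properties of the channels, which we verify at the end.
\begin{enumerate}
\item[(P1)] $\E[T^2]=1$, and $\E[T^4]$ is bounded in $n$.
\item[(P2)] There are sets $\mathcal Y_n$ with $\PP(\bY\in\mathcal Y_n)\to1$ such that
\[
\sqrt V\,e^u\,\PP(\iota(\bX;\by)\ge u)=\varphi\big((u-\mu_\by)/\sqrt V\big)+o(1),
\]
uniformly over $u\in\mathbb R$ and $\by\in\mathcal Y_n$. For large $n$, the left-hand side is at most a constant $C_0$ for all $u$ and all $\by$.
\item[(P3)] Given $\epsilon,\eta,R>0$, there is $\eta'>0$ such that the following holds for large $n$. We can generate $\bX$ from independent $X',X''$ so that every event $\{\iota(\bX;\by)\ge u\}$ is an $m$-ball in $X''$ for each value of $X'$, where $m\to\infty$. Moreover, with $\pi(x',\by,u):=\PP(\iota(\bX;\by)\ge u\,|\,X'=x')$, the event
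\[
\pi\big(X',\bY,\iota(\bX;\bY)-d\big)\in[\eta',\eta]\quad\text{for all }d\in[0,2R]
\]
has probability at least $1-\epsilon$.
\end{enumerate}
In (P3), $(X',X'')\to\bX\to\bY$ is a Markov chain. This holds in any scheme when $(X',X'')$ is independent of $B$.

\subsection{The Converse}

Take any sequence of schemes with $H(\bY|B)<\infty$. Let $Q(\by):=\PP(\bY=\by\,|\,B)$, which is supported on a countable set, and define
\[
S_0:=\iota(\bX;\bY)+\ln Q(\bY)+\ln\sqrt V,\qquad S:=S_0-\ln\varphi(T).
\]
Since $\E[T^2]=1$,
\[
H(\bY|B)=I(\bX;\bY)+\tfrac12\log(2\pi eV)-\E[S]\log e.
\]
We must show that $\limsup\E[S]\le\gamma$. Conditioning on $B$, a union bound over the outputs and (P2) give $\PP(S_0\ge s)\le C_0e^{-s}$. With (P1), this bounds the second moment of $S^+$. It therefore suffices to show that, for every real $s$,
\begin{equation}\label{eq:gumbel}
\limsup_{n\to\infty}\PP(S>s)\le1-\exp(-e^{-s}).
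\end{equation}
Indeed, the right-hand side is the tail of a Gumbel variable $\Gamma$ with mean $\gamma$. Integrating \eqref{eq:gumbel} over $s\ge-b$ gives $\limsup\E[S]\le\E[\max\{\Gamma,-b\}]$, and we can let $b\to\infty$.

Fix $s$ and $\epsilon\in(0,1/2)$. Choose $R\ge|s|+1$ so that $\PP(|T|>R)+\PP(S>R)\le\epsilon$ for large $n$. Take $\eta$ from Lemma~\ref{lem:local}, and $\eta'$ and $X'$ from (P3). For $\by$ with $Q(\by)>0$, let
\[
t_\by:=\frac{-\ln Q(\by)-\mu_\by}{\sqrt V},\qquad
u_\by:=s-\epsilon-\ln Q(\by)-\ln\sqrt V+\ln\varphi(t_\by).
\]
Let $\mathcal D$ be the set of such $\by\in\mathcal Y_n$ with $|t_\by|\le R+1$, and let $A_\by:=\{\iota(\bX;\by)\ge u_\by\}$. The set $\mathcal D$ and the thresholds $u_\by$ are functions of $B$. Uniformly over $\by\in\mathcal D$, we have $(u_\by-\mu_\by)/\sqrt V=t_\by+o(1)$, and $\varphi(t_\by)$ is bounded away from $0$. By (P2),
\begin{equation}\label{eq:total}
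\sum_{\by\in\mathcal D}\PP(A_\by\,|\,B)\le(1+o(1))\,e^{-s+\epsilon}\sum_{\by}Q(\by)=e^{-s+\epsilon}+o(1).
\end{equation}

Consider the event that $s<S\le R$, $|T|\le R$ and $\bY\in\mathcal Y_n$. On this event, uniformly,
\[
T-t_\bY=\frac{S-\ln\sqrt V+\ln\varphi(T)}{\sqrt V}=o(1).
\]
So for large $n$ we have $\bY\in\mathcal D$, and
\[
\iota(\bX;\bY)-u_\bY=S-s+\epsilon+o(1)\in[0,2R].
\]
In particular, $A_\bY$ occurs. By (P3), outside an event of probability at most $\epsilon$, we also have $\pi(X',\bY,u_\bY)\in[\eta',\eta]$. Apply Lemma~\ref{lem:local} to $(A_\by)_{\by\in\mathcal D}$, conditionally on $B$, and use \eqref{eq:total}. This gives
\[
\PP(S>s)\le1-\exp(-e^{-s+\epsilon})+3\epsilon+o(1).
\]
Letting $\epsilon\to0$ proves \eqref{eq:gumbel}.

\subsection{The $q$-ary Symmetric Channel}

Here $\iota(\bx;\by)$ equals a constant minus $a\,\mathrm{wt}(\by-\bx)$, where $a:=\ln\frac{1+(q-1)\delta}{1-\delta}$. Note that $a\ge\delta$ and $a\to0$. Given $\bY$, the weight is binomial with parameters $n$ and $\alpha\to\beta$. This gives the formula for $V$, and (P1).

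For (P2), a change of measure gives
\begin{equation}\label{eq:tilt}
e^u\,\PP(\iota(\bX;\by)\ge u)=\E\big[e^{-(\iota(\bX;\by)-u)}\mathbbm1\{\iota(\bX;\by)\ge u\}\,\big|\,\bY=\by\big].
\end{equation}
The information density lies on a lattice of span $a$. By the local limit theorem for the binomial distribution, a lattice point $t$ has conditional probability $aV^{-1/2}\big(\varphi((t-\mu_\by)/\sqrt V)+o(1)\big)$, uniformly in $t$. Uniformly in $u$, the lattice sums satisfy $\sum_{t\ge u}ae^{-(t-u)}\to1$ and $\sum_{t\ge u}a(t-u)e^{-(t-u)}=O(1)$. Since $\varphi$ is Lipschitz, (P2) holds with $\mathcal Y_n=\Fq^n$.

For (P3), split $\bX$ as in the proof of Proposition~\ref{prop:cover}, with $\kappa$ sufficiently large and $\kappa\ge2R$. The $m$-ball in (P3) has radius $W_1+d/a$, where $W_1$ is binomial with parameters $m$ and $\alpha$. We have $\E|W_1-\alpha m|\le\sqrt m$ and $2R/a\le\kappa/\delta\le\sqrt m$. By Markov's inequality, with probability at least $1-\epsilon$, the radius satisfies \eqref{eq:window} for all $d\in[0,2R]$.

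\subsection{The Gaussian Channel}

Here $\iota(\bx;\by)$ equals a function of $\by$ minus $\|\by-\bx\|^2/(2\sigma^2)$. Given $\bY=\by$, it is distributed as a function of $\by$ minus
\[
\frac1{2(1+\sigma^2)}\bigg(\chi^2_{n-1}+\Big(G_1+\frac{\sigma\|\by\|}{\sqrt{1+\sigma^2}}\Big)^2\bigg),
\]
where $G_1$ is standard normal and independent of the chi-squared variable. Since $\bY\sim\mathcal N(0,(1+\sigma^2)\mathbf I_n)$, this gives the formula for $V$, and (P1).

Let $\mathcal Y_n:=\{\by:|\,\|\by\|^2/n-1-\sigma^2|\le n^{-1/4}\}$. Center the two summands and divide them by $\sqrt n$. The density of the first converges uniformly to a normal density. The second converges in distribution to $\mathcal N(0,4\sigma^2)$ along every sequence $\by\in\mathcal Y_n$. By convolution, the conditional density $f_\by$ of $T$ converges to $\varphi$, uniformly in its argument and in $\by\in\mathcal Y_n$. It is also bounded by a constant for all $\by$. By \eqref{eq:tilt}, the left-hand side in (P2) equals
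\[
\int_0^\infty e^{-t}f_\by\big((u+t-\mu_\by)/\sqrt V\big)\,dt,
\]
and (P2) follows.

For (P3), take $m=n$ and $\theta:=\kappa^2\sigma^2/n$ for a constant $\kappa>0$. Write $\bX=X'+\sqrt\theta\,\bG$, where $X'\sim\mathcal N(0,(1-\theta)\mathbf I_n)$ and $X''=\bG\sim\mathcal N(0,\mathbf I_n)$. The events $\{\iota(\bX;\by)\ge u\}$ are Euclidean balls in $\bG$. The noise $\bZ=\bY-\bX$ is independent of $(X',\bG)$. For an independent copy $\tilde\bG$ of $\bG$,
\[
\iota(X'+\sqrt\theta\,\tilde\bG;\bY)-\iota(\bX;\bY)
=\frac{\sqrt\theta}{\sigma^2}\langle\bZ,\tilde\bG-\bG\rangle-\frac\theta{2\sigma^2}\|\tilde\bG-\bG\|^2.
\]
By the law of large numbers, this differs from $\kappa(\tilde\zeta-\zeta)-\kappa^2$ by a term that tends to $0$ in probability. Here $\zeta:=\langle\bZ,\bG\rangle/\|\bZ\|$ and $\tilde\zeta:=\langle\bZ,\tilde\bG\rangle/\|\bZ\|$ are standard normal, and $\tilde\zeta$ is independent of $(X',\bG,\bZ)$. Hence, for $d=0$ and $d=2R$,
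\[
\pi\big(X',\bY,\iota(\bX;\bY)-d\big)-\bar\Phi(\kappa+\zeta-d/\kappa)\to0
\]
in probability. The first term is monotone in $d$. Choose $b$ with $\PP(|\zeta|>b)<\epsilon/2$, then $\kappa$ with $\bar\Phi(\kappa-b-2R/\kappa)<\eta$, and finally $0<\eta'<\bar\Phi(\kappa+b)$. This gives (P3) and completes the proof.

\end{document}
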